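\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\OPTu}{\operatorname{OPT}_{\mathrm U}}
\newcommand{\one}{\mathbf 1}
\newcommand{\alg}{\textnormal{\textsc{MinimalDelete}}}

\title{A Short Proof of the $5/2$-Approximation for\\
Weighted Ultrametric Embedding with Outliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In weighted ultrametric embedding with outliers, one deletes points of least
total weight from a finite metric so that the rest is an ultrametric. Fan
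obtained a deterministic $5/2$-approximation with $O(n^5)$ arithmetic and
comparison operations, using the $2$-approximation for Cluster Vertex Deletion
as a subroutine. We give a short, self-contained proof of this theorem that
needs neither the subroutine nor a decomposition of the instance. The algorithm
is a single local ratio recursion and takes $O(n^3)$ operations.
\end{abstract}

\section{Introduction}

Call three points of a metric space a \emph{bad triple} if one of their
distances exceeds both of the others, and call that distance the \emph{scale}
of the triple. The ultrametrics are the metrics without bad triples. In
\emph{Weighted Ultrametric Embedding with Outliers} we are given a metric
$(X,\rho)$ on $n$ points with nonnegative weights $w$, and we look for a set
$A\subseteq X$ of least weight that meets every bad triple.

Sidiropoulos, Wang and Wang~\cite{sww} introduced the unweighted problem. They
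approximated it within factor $3$ and proved that every constant factor below
$2$ is hard under the Unique Games Conjecture. Fan~\cite{fan} reached factor
$5/2$ for arbitrary weights. That proof eliminates two small configurations of
bad triples, called cores, and shows that intersecting bad triples then have
equal scales. It decomposes what remains into instances of Cluster Vertex
Deletion (CVD), and passes these to the $2$-approximation of Aprile, Drescher,
Fiorini and Huynh~\cite{aprile}, which is a substantial theorem itself. We
replace the scale separation, the decomposition and the CVD theorem by one short
argument about a bad triple of least scale.

\subsection{Results}

Let $\OPTu(X,w)$ be the least weight of a set meeting every bad triple.

\begin{theorem}[Main result]
\label{thm:main}
For a rational metric $(X,\rho)$ on $n$ points and weights
$w:X\to\QQ_{\ge0}$, a deterministic algorithm finds $A\subseteq X$ such that
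$(X\setminus A,\rho)$ is an ultrametric and
\[
 w(A)\le\frac52\,\OPTu(X,w).
\]
It performs $O(n^3)$ arithmetic and comparison operations, and its bit
complexity is polynomial in the length of the input.
\end{theorem}

This is \cite[Theorem~1.1]{fan} with $O(n^3)$ in place of $O(n^5)$. The proof
relies on no outside result.

\subsection{Approach}

The usual local ratio step subtracts equal weight from the three points of a
bad triple $T$. It loses a factor $3$, because the output may contain all three
points while the optimum contains one. We take $T$ of least scale and keep the
output inclusion-minimal. If $T$ belongs to a core, we subtract the cost vector
of that core instead, at ratio $5/2$. If it does not, Lemma~\ref{lem:key} shows
that \emph{no minimal solution contains all of $T$}, so the usual step already
has ratio $2$. The lemma follows from three applications of an observation
about four points.

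\subsection{Related work}

The closest work is Fan's~\cite{fan}, from which we take the cores and their
cost vectors. We treat the two cores together, as two triples whose symmetric
difference lies in a third; this is the form in which
Bollob\'as~\cite{bollobas} studied them. Combining local ratio with minimal
solutions is a standard technique~\cite{localratio}. For CVD it was used by
Fiorini, Joret and Schaudt~\cite{fjs} and by Aprile et al.~\cite{aprile}, who
merge true twins and use the fact that a minimal solution never contains a whole
closed neighborhood. Earlier, You, Wang and Cao~\cite{ywc} obtained factor $5/2$
for unweighted CVD by removing subgraphs on at most five vertices and then
applying modular decomposition.

Our four-point observation, Lemma~\ref{lem:exchange}, is a metric form of a
familiar fact: adjacent vertices either are true twins or lie together on an
induced three-vertex path~\cite{fjs}. Fan uses twins in threshold graphs in this
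way, and Sidiropoulos et al.~\cite{sww} make a similar exchange between a point
and its nearest neighbor. The new ingredient here is Lemma~\ref{lem:key}.

\section{Bad triples and local cost certificates}

\subsection{Notation and input model}

All distances and weights are given as rationals in binary. We write $xyz$ for
a set of three distinct points, $\one_S$ for the indicator vector of $S$, and
$f(S)=\sum_{x\in S}f(x)$. A triple that is not bad is \emph{good}; its two
largest distances are equal.

For $Y\subseteq X$, a set $A\subseteq Y$ is \emph{feasible for $Y$} if
$Y\setminus A$ contains no bad triple. It is \emph{minimal for $Y$} if it is
feasible and none of its proper subsets is. Thus a feasible set $A$ is minimal
exactly when each $p\in A$ has a \emph{witness}, that is, a bad triple $pst$
with $s,t\in Y\setminus A$.

\subsection{Cores}

\begin{definition}[Core]
A \emph{core in $Y$} is a family of three bad triples in $Y$ of the form
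\[
 pst,\qquad qst,\qquad pqz,
\]
where $p,q,s,t$ are distinct and $z$ is allowed to equal $s$ or $t$. These
three triples \emph{belong} to the core. Its \emph{cost vector} is
$c=\one_{\{s,t\}}+\one_{\{p,q,z\}}$.
\end{definition}

The cases $z\in\{s,t\}$ and $z\notin\{s,t\}$ are the patterns $F_4$ and $F_5$
of~\cite{fan}.

\begin{lemma}[Core costs]
\label{lem:core}
The cost vector of a core in $Y$ satisfies $c(Y)=5$, and $c(K)\ge2$ whenever
$K$ is feasible for $Y$.
\end{lemma}
\begin{proof}
The total is $2+3$. If $K$ meets $\{s,t\}$, each summand of $c$ contributes at
least $1$, since $K$ also meets $pqz$. Otherwise $K$ contains both $p$ and $q$.
\end{proof}

\section{Least-scale triples and minimal solutions}

\subsection{Exchanging a point below a threshold}

\begin{lemma}[Exchange]
\label{lem:exchange}
Let $pst$ be a bad triple of scale $R$, and let $q$ be a fourth point with
$\rho(p,q)<R$. Then at least one of $qst$, $pqs$, $pqt$ is bad with scale at
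least $R$.
\end{lemma}
\begin{proof}
Call a pair \emph{short} if its distance is below $R$. A triple with exactly
two short pairs is bad with scale at least $R$. If exactly one of $ps,qs$ is
short, then $pqs$ is such a triple. If exactly one of $pt,qt$ is short, then
$pqt$ is. Otherwise $qst$ has as many short pairs as $pst$, namely two.
\end{proof}

\subsection{Minimal solutions spare a point of the triple}

\begin{lemma}[Least-scale triples]
\label{lem:key}
Let $T$ have least scale among the bad triples in $Y$. If $T$ belongs to no
core in $Y$, then no set that is minimal for $Y$ contains $T$.
\end{lemma}
\begin{proof}
Write $T=abv$, where $\rho(a,v),\rho(b,v)<\rho(a,b)=r$. Suppose that $A$ is
minimal for $Y$ and $T\subseteq A$. Take a witness $vxy$ for $v$, and let
$R\ge r$ be its scale. Only one of its distances equals $R$, so we may assume
$\rho(v,x)<R$.

Since $\rho(v,a)<R$, Lemma~\ref{lem:exchange} shows that one of $axy$, $avx$,
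$avy$ is bad with scale at least $R$. It is not $axy$, since then $axy,vxy,T$
would be a core. By the same argument, one of $bvx$, $bvy$ is bad with scale at
least $R$. The triples $avy$ and $bvy$ are not both bad, since then $avy,bvy,T$
would be a core. By the symmetry between $a$ and $b$, we may therefore assume
that $avx$ is bad with scale at least $R$. Its two distances from $v$ are below
$R$, so $\rho(a,x)\ge R$. Moreover,
\begin{equation}
\label{eq:free}
 \text{no bad triple in $Y$ contains both $b$ and $x$,}
\end{equation}
because such a triple would form a core with $T=bav$ and $xav$.

By~\eqref{eq:free} the triple $bvx$ is good, so
\[
 \rho(b,x)\le\max\{\rho(b,v),\rho(v,x)\}<R\le\rho(a,x).
\]
The triple $abx$ is good for the same reason. Its two largest distances are
equal, which forces $\rho(b,x)<\rho(a,x)=\rho(a,b)=r$.

Now take a witness $bst$ for $b$. Its scale is at least $r>\rho(b,x)$, and
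$x\notin\{s,t\}$ by~\eqref{eq:free}. Lemma~\ref{lem:exchange} shows that one of
$xst$, $bxs$, $bxt$ is bad. But the first lies in $Y\setminus A$, and the other
two are excluded by~\eqref{eq:free}. This is a contradiction.
\end{proof}

\section{Algorithm and approximation analysis}

\subsection{A single recursion}

Algorithm~\ref{alg:main} takes a set $Y\subseteq X$ with nonnegative weights
$\omega$, and we run it on $(X,w)$. Ties are broken by a fixed rule.

\begin{algorithm}[H]
\caption{$\alg(Y,\omega)$}
\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{if} $Y$ contains no bad triple \textbf{then return} $\varnothing$
\State $T\gets$ a bad triple of least scale in $Y$
\State $c\gets$ the cost vector of a core in $Y$ to which $T$ belongs, or
       $\one_T$ if there is none
\State Choose $u$ with $c(u)>0$ minimizing $\lambda=\omega(u)/c(u)$, and set
       $\omega'\gets\omega-\lambda c$
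\State $A'\gets\alg(Y\setminus\{u\},\,\omega'|_{Y\setminus\{u\}})$
\State \textbf{return} $A'$ if it is feasible for $Y$, and $A'\cup\{u\}$
       otherwise
\end{algorithmic}
\end{algorithm}

Line~4 gives $\lambda\ge0$, $\omega'\ge0$ and $\omega'(u)=0$. Every recursive
call has one point fewer, so there are at most $n$ of them.

\subsection{Feasibility and minimality}

\begin{lemma}[Minimality]
\label{lem:minimal}
The set $A=\alg(Y,\omega)$ is minimal for $Y$.
\end{lemma}
\begin{proof}
We use induction on $|Y|$; the claim is clear if the call returns in line~1.
Otherwise $A'$ is minimal for $Y\setminus\{u\}$, so line~6 returns a set
feasible for $Y$. The witnesses of the points of $A'$ avoid $u$, and hence remain
witnesses. The point $u$ is added only if $Y\setminus A'$ contains a bad triple.
Such a triple must contain $u$, and is a witness for it.
\end{proof}

\subsection{Charging the weights}

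\begin{theorem}[Approximation guarantee]
\label{thm:ratio}
The set $A=\alg(Y,\omega)$ satisfies $\omega(A)\le\frac52\,\omega(K)$ for every
$K$ that is feasible for $Y$.
\end{theorem}
\begin{proof}
Again we use induction, and a return in line~1 is trivial. The set
$K\setminus\{u\}$ is feasible for $Y\setminus\{u\}$, and $\omega'(u)=0$.
Therefore
\[
 \omega'(A)=\omega'(A')\le\tfrac52\,\omega'(K\setminus\{u\})
 =\tfrac52\,\omega'(K).
\]
If $c$ comes from a core, Lemma~\ref{lem:core} gives
$c(A)\le5\le\frac52c(K)$. Otherwise $c=\one_T$. Then
Lemmas~\ref{lem:key} and~\ref{lem:minimal} give $c(A)\le2$, while $c(K)\ge1$
because $T$ is bad. In both cases
\[
 \omega(A)=\omega'(A)+\lambda c(A)
 \le\tfrac52\bigl(\omega'(K)+\lambda c(K)\bigr)=\tfrac52\,\omega(K).
 \qedhere
\]
\end{proof}

\subsection{Running time and exact arithmetic}

\begin{lemma}[Running time]
\label{lem:time}
The call $\alg(X,w)$ can be carried out with $O(n^3)$ arithmetic and comparison
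operations, on numbers of polynomial bit length.
\end{lemma}
\begin{proof}
Sort the pairs of $X$ by distance. For each pair $ab$ in this order, list the
triples $abv$ with $\rho(a,v),\rho(b,v)<\rho(a,b)$. This lists the bad triples
by nondecreasing scale in $O(n^3)$ operations. Since $Y$ only shrinks, one
forward scan of the list serves lines~1 and~2 of all calls. A core has at most
five points, so line~3 need only inspect the $O(n^2)$ ways of adding at most
two points to $T$. Line~4 changes at most five weights, and line~6 need only
test the $O(n^2)$ triples containing $u$. The total over all calls is $O(n^3)$.

Distances are never modified. Let $Q$ be the product of the denominators of the
input weights. Line~4 divides only by $1$ or $2$, so at recursion depth
$j\le n$ all weights lie in $(2^jQ)^{-1}\mathbb Z$. They also lie between $0$
and $\max_x w(x)$, and hence have polynomial bit length.
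\end{proof}

Theorem~\ref{thm:main} follows from Lemma~\ref{lem:minimal},
Theorem~\ref{thm:ratio} and Lemma~\ref{lem:time}, with $Y=X$, $\omega=w$ and $K$
an optimal solution.

\end{document}
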